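\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem*{theorem}{Theorem}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\lcm}{lcm}

\title{Splitting primes in two: a short solution of Erd\H{o}s Problem \#786}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of positive integers is \emph{admissible} if any two of its finite subsets with the same product have the same size. Li recently proved that an admissible subset of $\{1,\dots,N\}$ has fewer than $(1-e^{-5000})N$ elements when $N\ge e^{200000}$. We give a short proof that uses only the Cauchy--Schwarz inequality and the estimates of Chebyshev and Mertens. It gives the bound $(1-10^{-8})N$ for all $N\ge6$, and it finds an offending identity with $O(\log N)$ factors, which is best possible.
\end{abstract}

\maketitle

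\section{Introduction}

Call a set $A$ of positive integers \emph{admissible} if any two finite subsets of $A$ with the same product have the same size. Erd\H{o}s \cite{Er80} asked whether an admissible set can have density arbitrarily close to $1$, and whether $\{1,\dots,N\}$ has an admissible subset of size $(1-o(1))N$. This is Problem \#786 in \cite{EP}.

\subsection*{Previous results}
If factors may be repeated, the problem becomes one about level sets of additive functions. For these, Erd\H{o}s, Ruzsa and S\'ark\"ozy \cite{ERS} proved the upper bound $(1-10^{-1000})N$ for large $N$. For distinct factors, Erd\H{o}s attributed negative answers to Ruzsa, but no proof appeared. Gessel answered the first question with the density bound $7/8$, and Tao observed that admissible subsets of size $(0.828\ldots+o(1))N$ exist. See \cite{Li} for this history.

The second question was settled by Li, whose main theorem \cite[Theorem~2]{Li} states that every admissible $A\subseteq\{1,\dots,N\}$ has
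\[
|A|<(1-e^{-5000})N\qquad\text{when } N\ge e^{200000}.
\]
This answers both questions negatively, and we know of no other proof of it. (By a separate short argument, which we do not revisit, Li also bounds the logarithmic density of an admissible set by $1/2$.)

\subsection*{What is new}
We give a simpler proof of Li's main theorem, in the following stronger form.

\begin{theorem}
Let $N\ge6$, and let $A\subseteq\{1,\dots,N\}$ satisfy $|A|\ge(1-10^{-8})N$. Then for some $t$ with $1\le t\le\log_2N$ there are $2t+1$ distinct elements $a_0,\dots,a_t,b_1,\dots,b_t$ of $A$ such that
\[
a_0a_1\cdots a_t=b_1\cdots b_t .
\]
In particular, $A$ is not admissible.
\end{theorem}

The idea is to start from an element of $A$ and repeatedly replace a prime factor $p$ by a number $d\le p/2$, until we reach $1$. For small $p$ we take $d=1$. For large $p$ we take for $d$ a \emph{product of two primes} in $(p/4,p/2]$. Each ratio $p/d$ is then written as $pz/dz$ with $pz,dz\in A$. This works because products of two primes of comparable logarithmic size behave like primes in two ways: they are about as numerous, and they satisfy the same second moment bound.

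This replacement removes the central part of Li's proof, a random coupling that exchanges the smooth part of an integer. It also removes the supporting lower bound for smooth numbers in dyadic intervals, the tail bound for smooth parts, and the induction on lengths of words in rational numbers. We keep two ideas from \cite{Li}. The first is to bound ``heavy'' divisors by a second moment, as in the dual Tur\'an--Kubilius inequality \cite[Chapter~4]{El}; Li does this for primes. The second is the greedy choice of distinct factors at the end. Both are proved below.

\subsection*{Prime estimates}
The letters $p,q,r,s$ always denote primes. We quote only the classical estimates of Chebyshev and Mertens, in the following explicit forms, which are immediate from \cite[(3.6), (3.8), (3.17), (3.20)]{RS}:
\begin{gather}
\pi(x)\le\frac{2x}{\log x}\quad(x>1),
\qquad\qquad
\pi(2x)-\pi(x)\ge\frac{x}{2\log x}\quad(x\ge1000),\label{eq:C}\\
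\Bigl|\sum_{u<p\le v}\frac1p-\log\frac{\log v}{\log u}\Bigr|\le\frac{2}{(\log u)^2}\quad(1<u<v).\label{eq:M}
\end{gather}

\section{Proof of the theorem}

Let $E=\{1,\dots,N\}\setminus A$, so that $|E|\le10^{-8}N$. If $N<10^8$, then $E$ is empty and the identity $2\cdot3=6$ suffices. So assume $N\ge10^8$. Write $e(h)$ for the number of multiples of $h$ in $E$.

Let $\cD$ consist of the primes $q>100$ and the products $qr$ with $100<q<r<q^2$. Call $h\in\cD$ \emph{heavy} if $e(h)\ge N/(10h)$. Let $H$ be the finite set of heavy numbers, and put $S=\sum_{h\in H}1/h$.

\subsection*{Step 1: Few numbers are heavy}
For each $h\in H$ we claim that
\[
\sum_{h'\in H}\frac1{\lcm(h,h')}\le\frac{S+7}{h}.
\]
The $h'$ coprime to $h$ contribute at most $S/h$, and the $h'$ dividing $h$ contribute at most $3/h$. Every other $h'$ has the form $qs$ with $q\mid h$, $s\nmid h$ and $\sqrt q<s<q^2$, and contributes $1/(hs)$. There are at most two choices of $q$, and for each of them \eqref{eq:M} gives $\sum_s1/s\le\log4+2/(\log10)^2<2$. This proves the claim.

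Let $w(n)$ be the number of heavy divisors of $n$. By the claim, $\sum_{n\le N}w(n)^2\le NS(S+7)$. On the other hand, $\sum_{n\in E}w(n)=\sum_{h\in H}e(h)\ge NS/10$. The Cauchy--Schwarz inequality now gives
\[
(NS/10)^2\le|E|\cdot NS(S+7).
\]
Hence $S\le10^{-6}(S+7)$, and so $S<8\cdot10^{-6}$.

\subsection*{Step 2: Few primes are exceptional}
Call a prime $p$ \emph{exceptional} if it is heavy, or if there are at least $\pi(p)/100$ heavy numbers up to $p$. In the second case, $p$ is at least as large as the $j$th smallest heavy number, where $j=\lceil\pi(p)/100\rceil$. Each $j$ arises from at most $100$ primes. Therefore
\begin{equation}\label{eq:exc}
\sum_{p\text{ exceptional}}\frac1p\le S+100S<0.001 .
\end{equation}

Call a positive integer \emph{good} if none of its prime factors is exceptional or exceeds $\sqrt N$. In particular, $1$ is good. By \eqref{eq:M} we have $\sum_{\sqrt N<p\le N}1/p<0.72$. So at least $(1-0.72-0.001)N>|E|+1$ integers up to $N$ are good, and we can fix a good $a_0\in A$ with $a_0>1$.

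\subsection*{Step 3: Splitting a prime}
We show that \emph{for every good prime $p$ there is a good integer $d\le p/2$ with}
\begin{equation}\label{eq:split}
e(p)+e(d)\le\frac N{2p}.
\end{equation}
If $p\le10^7$, then $d=1$ works, because $2|E|\le N/(5p)$. If $p>10^7$, consider the products $qr$ with
\[
p^{1/3}<q\le\frac{\sqrt p}{2},\qquad \frac p{4q}<r\le\frac p{2q}.
\]
Here $100<q<r<p^{2/3}<q^2$, so these products are distinct members of $\cD$, all lying in $(p/4,p/2]$. Since $\log p>16$, estimate \eqref{eq:M} gives $\sum_q1/q\ge\log1.37-18/16^2>0.24$. By \eqref{eq:C} with $x=p/(4q)>1000$, the number of products is therefore at least
\[
\sum_q\frac{p}{8q\log p}>0.03\,\frac p{\log p}.
\]

A prime $s<p^{2/3}$ divides at most $\pi(p/s)\le6p/(s\log p)$ of the products. So by \eqref{eq:exc}, at most $0.006\,p/\log p$ of them have an exceptional prime factor. As $p$ is not exceptional, fewer than $\pi(p)/100\le0.02\,p/\log p$ of them are heavy. Since $0.006+0.02<0.03$, some product $d$ is good and not heavy. The prime $p$ is not heavy either, so
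\[
e(p)+e(d)<\frac N{10p}+\frac N{10d}<\frac N{10p}+\frac{4N}{10p}=\frac N{2p}.
\]

\subsection*{Step 4: Descent}
Start from $a_0$. As long as the current integer exceeds $1$, replace one of its prime factors $p$ by the corresponding $d$ from Step~3. The integer stays good and is at least halved each time. It therefore reaches $1$ after $t$ replacements $p_i\mapsto d_i$, where $1\le t\le\log_2N$. Thus
\begin{equation}\label{eq:id}
a_0\,d_1\cdots d_t=p_1\cdots p_t .
\end{equation}

By \eqref{eq:split}, for each $i$ the number of positive integers $z\le N/p_i$ with both $d_iz$ and $p_iz$ in $A$ is at least
\[
\frac N{2p_i}-1\ge\frac{\sqrt N}{2}-1>4\log_2N\ge4t .
\]
For $i=1,\dots,t$ in turn, choose such an integer $z_i$ so that $a_i=d_iz_i$ and $b_i=p_iz_i$ differ from $a_0$ and from all earlier $a_j,b_j$. This is possible because each of these $2i-1$ numbers excludes at most two values of $z_i$. Also $a_i\ne b_i$, since $d_i<p_i$. Multiplying \eqref{eq:id} by $z_1\cdots z_t$ gives $a_0a_1\cdots a_t=b_1\cdots b_t$, with $2t+1$ distinct factors from $A$. \qed

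\section{Remarks}

\subsection*{The number of factors}
The proof in \cite{Li} gives $t\le\frac12(\log N)^2$. Our bound $t\le\log_2N$ is optimal up to a constant factor. Indeed, the set of integers in $(10^{-8}N,N]$ satisfies the hypothesis of the theorem. If a product of $k$ of its elements equals a product of fewer, then $(10^{-8}N)^k<N^{k-1}$, so $k>\frac18\log_{10}N$.

\subsection*{The multiplication table obstruction}
Li \cite[\S4.1]{Li} motivates the coupling by Ford's theorem \cite{Fo}: for large $K$, the integers with a divisor in $(K,2K]$ are so sparse that $E$ may contain them all. Then no pair $(dz,pz)$ with $d\in(K,2K]$ lies in $A$. Our proof allows this to happen and discards the primes at such a scale as exceptional. Steps~1 and~2 show that the discarded primes, over all scales together, have reciprocal sum less than $0.001$, and Step~3 has enough room to avoid them.

\begin{thebibliography}{9}

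\bibitem{EP} T.~F. Bloom, \emph{Erd\H{o}s Problem \#786}, \url{https://www.erdosproblems.com/786}.

\bibitem{El} P.~D.~T.~A. Elliott, \emph{Probabilistic Number Theory I: Mean-Value Theorems}, Springer, 1979.

\bibitem{Er80} P. Erd\H{o}s, \emph{A survey of problems in combinatorial number theory}, Ann. Discrete Math. \textbf{6} (1980), 89--115.

\bibitem{ERS} P. Erd\H{o}s, I.~Z. Ruzsa and A. S\'ark\"ozy, \emph{On the number of solutions of $f(n)=a$ for additive functions}, Acta Arith. \textbf{24} (1973), 1--9.

\bibitem{Fo} K. Ford, \emph{The distribution of integers with a divisor in a given interval}, Ann. of Math. (2) \textbf{168} (2008), 367--433.

\bibitem{Li} S. Li, \emph{A negative answer to Erd\H{o}s Problem \#786}, arXiv:2609.37471 (2026).

\bibitem{RS} J.~B. Rosser and L. Schoenfeld, \emph{Approximate formulas for some functions of prime numbers}, Illinois J. Math. \textbf{6} (1962), 64--94.

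\end{thebibliography}

\end{document}
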